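\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The stable homotopy classification of proper Fredholm gradient maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study functionals on a Hilbert space whose gradient is a proper Fredholm map and whose Hessian grows at most quadratically with the gradient. No polarization is given, and no compactness of gradient flow lines is assumed. We associate to each such functional a finite spectrum, defined up to suspension. We prove that this spectrum and the essential sign of the Hessian classify these functionals up to stable homotopy. We also prove that the Morse relations hold, with indices given by the spectral flow.
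\end{abstract}

\maketitle

\section*{Introduction}

Let $\HH$ be a separable real Hilbert space of infinite dimension. A smooth map $F:\HH\to\HH$ is Fredholm if all its differentials are Fredholm operators, and proper if compact sets have compact preimages. The classification of such maps up to proper Fredholm homotopy describes what can be learned about the equation $F(x)=y$ by continuation. Following Elworthy and Tromba \cite{et70}, Abbondandolo and Rot translated this classification into framed cobordism and carried it out in index at most one \cite{ar20,ar20b}. Rot and Toussaint \cite{rt23} then showed that the classes of index $n$ correspond to the elements of the stable stem $\pi_n^S$ up to sign. In particular, the absolute value of the degree is the only invariant in index zero. In contrast with Leray--Schauder theory, these results do not require $F$ to be a compact perturbation of a linear map.

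Suppose now that the equation is variational, so that $F=\nabla f$, and that homotopies are required to consist of gradient maps. One then expects the degree to be the Euler characteristic of a finer invariant. In finite dimensions the Conley index is such an invariant, and the classification problem is raised in \cite{sta18,bn19}. On $\HH$ there are three cases, because the space of self-adjoint Fredholm operators has three components \cite{as69}: the Hessians of $f$ are all essentially positive, all essentially negative, or all strongly indefinite. We call this the \emph{type} of $f$.

For the first two types classical Morse theory applies \cite{pal63}. For the third type, which is the setting of Floer theory \cite{cjs95}, the constructions that we know of need additional structure. Either $\nabla f$ is a compact perturbation of a fixed operator \cite{gip99,am01,man03,irssv}, or there is a gradient-like flow that is compatible with a polarization and satisfies a further compactness condition \cite{am05,acs26}. Without such conditions the flow is not a reliable tool: the dimensions of the spaces of connecting orbits can be changed at will by changing the metric \cite{am04}.

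We show here that Morse theory needs neither a polarization nor a flow, provided that a growth condition holds, and that it yields a complete invariant. We call a smooth family of functionals $f_t$ on a Hilbert space, with $t$ in a compact cube, \emph{tame} if
\begin{enumerate}
\item[(T1)] the Hessian $\nabla^2f_t(x)$ is Fredholm for all $(t,x)$;
\item[(T2)] the map $(t,x)\mapsto\nabla f_t(x)$ is proper;
\item[(T3)] there is a constant $C$ such that $\|\nabla^2f_t(x)\|\le C(1+|\nabla f_t(x)|^2)$ for all $(t,x)$.
\end{enumerate}
Taking the cube to be a point or an interval, we get tame functionals and tame homotopies. Condition (T3) holds in particular when the gradient is Lipschitz.

We write $(f\oplus f')(x,x')=f(x)+f'(x')$. The letter $Q$ will always denote a quadratic form given by an invertible operator, and $q$ such a form on a finite dimensional space. Two tame functionals $f$ and $f'$ are \emph{stably homotopic} if $f\oplus q$ and $f'\oplus q'$ are tamely homotopic, for some $q$, $q'$ and some linear identification of their domains.

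Let $\cS$ be the set of finite spectra up to suspension. Its elements are finite pointed CW complexes, where $K$ and $K'$ are identified if $\Sigma^iK$ and $\Sigma^jK'$ are homotopy equivalent for some $i,j\ge0$. For a tame function $g$ on $\R^n$, let $I(g)$ be the Conley index of the set of bounded orbits of $-\nabla g$.

\begin{mainthm}\label{main}
There is a unique stable homotopy invariant $\cI(f)\in\cS$ of tame functionals $f$ on $\HH$ such that $\cI(g\oplus Q)=[I(g)]$ whenever $g$ is a tame function on a finite dimensional space. Two tame functionals on $\HH$ are stably homotopic if and only if
\begin{enumerate}[(i)]
\item they have the same type, and
\item they have the same invariant $\cI$.
\end{enumerate}
Every pair consisting of a type and an element of $\cS$ is realized by a functional with bounded Hessian.
\end{mainthm}

The invariant controls the critical points in the strongest sense. Recall that the spectral flow of a path of self-adjoint Fredholm operators with invertible ends is the net number of eigenvalues that cross zero upwards, see \cite{fpr99}. A functional is Morse if its Hessian is invertible at every critical point.

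\begin{mainthm}\label{morse}
For every tame homotopy $f_t$ on $\HH$ there is a tame homotopy $g_t$ on some $\R^n$ such that $\cI(f_t)=[I(g_t)]$ and the following holds. If $f_t$ is Morse, then so is $g_t$, and there is a bijection between their critical points. Denote by $\mu(t,x)$ the Morse index of the critical point of $g_t$ corresponding to $x$. Then $\mu(t,x)-\mu(t',x')$ is the spectral flow of $\nabla^2f$ along any path from $(t,x)$ to $(t',x')$. In particular,
\begin{equation}\label{relations}
\sum_{\nabla f_t(x)=0}s^{\mu(t,x)}=P(s)+(1+s)R_t(s)
\end{equation}
whenever $f_t$ is Morse. Here $P$ is the reduced Poincar\'e polynomial of $I(g_0)$ over any field, and $R_t$ has non-negative coefficients.
\end{mainthm}

\begin{maincor}\label{cor}
Let $f$ be a tame functional on $\HH$.
\begin{enumerate}[(i)]
\item If $\cI(f)$ is not the class of a point, then $\nabla f$ is surjective.
\item Assume that $f$ is Morse, that it has $k\ge1$ critical points, and that the spectral flow between two of them is never $\pm1$. Then $\nabla f$ is surjective and each of its regular values has at least $k$ preimages.
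\end{enumerate}
\end{maincor}

Let us compare this with the classification of arbitrary proper Fredholm maps. Setting $s=-1$ in (\ref{relations}) shows that the degree of $\nabla f$ is, up to sign, the reduced Euler characteristic of $\cI(f)$. Hence every proper Fredholm homotopy class of index zero contains the gradients of infinitely many stable classes of tame functionals. For instance, consider
\[
f:\ell^2\to\R,\qquad f(x)=x_3(x_3^2-x_1^2-x_2^2)+\sum_{j\ge4}(-1)^jx_j^2 .
\]
The cubic is negative on a disk and on an annulus in $S^2$, so $\cI(f)=[S^1\vee S^2]$. The map $\nabla f$ has degree zero, and therefore some proper Fredholm homotopy makes it non-surjective. No tame homotopy of $f$ can do so.

Tame functionals need not be adapted to any fixed splitting. On $\HH\oplus\HH$, let
\[
J(s)=\begin{pmatrix}\cos s&\sin s\\ \sin s&-\cos s\end{pmatrix},\qquad f(x)=\tfrac12\bigl\la J(\delta\log(1+|x|^2))x,x\bigr\ra .
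\]
The Hessian of $f$ at $x$ differs from $J(\delta\log(1+|x|^2))$ by $O(\delta)$. For small $\delta>0$, Hadamard's theorem shows that $\nabla f$ is a diffeomorphism. So $f$ is tame, and it remains tame if we add any function of finitely many coordinates with bounded first and second derivatives. Its Hessian is $J(0)$ at the origin and is close to $-J(0)$ on a sphere.

The main work is to deform a tame functional into one of the form $g\oplus Q$, naturally in families. Galerkin approximation is not available, so we work in the target of $\nabla f$. The graph of $\nabla f$ is an embedded exact Lagrangian submanifold that is proper over the target. We replace its Legendrian lift by two nearby copies. Such a thin double can be described by a finite dimensional function. We then pull the two copies apart over the point $y=0$ and discard the upper one. In finite dimensions this doubling argument is due to Guillermou \cite{gui23} for sheaves, and to Abouzaid, Courte, Guillermou and Kragh \cite{acgk} for generating functions. The pulling is done with the formula behind Chekanov's homotopy lifting theorem \cite{che96,cha95}. The new points are that the copies can be pulled apart over a \emph{compact finite dimensional} part of the target without meeting, and that a thin double can be made finite dimensional by a proper Fredholm homotopy.

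Apart from checking that our homotopies preserve it, we use (T3) only in Lemma \ref{action}. We do not know whether it can be dropped, nor whether stabilization is needed in the strongly indefinite case.

\medskip

Section \ref{opsec} introduces doubling and truncation. Section \ref{modelsec} classifies tame functions in finite dimensions. In Section \ref{slowsec} we construct the function by which the two copies are separated, and in Section \ref{apartsec} we separate them. Thin doubles are reduced to finite dimensions in Section \ref{thinsec}, with the help of a linear lemma from Appendix \ref{appsec}. The results stated above are proved in Section \ref{proofsec}.

\section{Two operations on tame functionals}\label{opsec}

Hilbert spaces other than $\HH$ may have finite dimension. We often omit the parameter of a family. For tame families we write $f\simeq f'$ if they are tamely homotopic as families, after a fixed linear change of variables. We write $f\sim f'$ if $f\oplus q\simeq f'\oplus q'$ for some $q,q'$. Direct sums of tame families are tame. The notation $A\lesssim B$ means $A\le CB$, with $C$ independent of all variables and parameters.

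The \emph{truncation} of a functional $G$ at the level $b\in\R$ is the functional
\[
G^{<b}(\xi,w):=G(\xi)+e^w\tanh(G(\xi)-b)-e^{-w},\qquad w\in\R .
\]
Its critical points correspond to the critical points of $G$ with value less than $b$.

\begin{lemma}\label{trunc}
Let $G_1,G_2$ be tame families. Assume that $c_1+\lambda c_2\ne b$ whenever $\lambda\in[0,1]$ and $c_1,c_2$ are critical values of $G_1,G_2$ at the same parameter. Then $(G_1\oplus G_2)^{<b}$ and $G_1^{<b}\oplus G_2$ are tame and tamely homotopic. At parameters where $G_1$ and $G_2$ are Morse, the homotopy consists of Morse functionals.
\end{lemma}

Taking for $G_2$ the zero function on the zero space, we see that $G^{<b}$ is tame whenever $b$ is a regular value of all members of the tame family $G$.

\begin{proof}
For $\sigma\in[0,1]$ let $\psi(z)=\psi_\sigma(z):=\operatorname{arsinh}(\sigma\sinh z)$. Differentiating $\sinh\psi=\sigma\sinh z$ gives
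\[
|\tanh\psi|\le\psi'\le1,\qquad |\psi''|=(1-\psi'^2)|\tanh\psi|\le\psi' .
\]
The homotopy is
\[
S:=G_1+G_2+e^w\varphi-e^{-w},\qquad \varphi:=\tanh\bigl(G_1+\psi_\sigma(G_2)-b\bigr).
\]
With $\alpha_1:=1-\varphi^2$ and $\alpha_2:=\alpha_1\psi'(G_2)$, we have $\nabla\varphi=(\alpha_1\nabla G_1,\alpha_2\nabla G_2)$ and
\begin{equation}\label{gradS}
\nabla S=\bigl((1+e^w\alpha_1)\nabla G_1,\ (1+e^w\alpha_2)\nabla G_2,\ e^w\varphi+e^{-w}\bigr).
\end{equation}

We claim that $|\varphi|+|\nabla\varphi|$ is bounded away from zero. Suppose that it tends to zero along a sequence, whose parameters we may assume to converge. Then $\nabla G_1\to0$. By (T2), along a subsequence $G_1$ tends to a critical value $c_1$, and $\psi(G_2)\to b-c_1$. If $G_2$ has no critical points at the limit parameter, then $S$ must be treated with the understanding that $b$ is a regular value of $G_1$; we include this in the hypothesis, as the case $\lambda=0$. Thus $b-c_1\ne0$, so $\psi'(G_2)$ stays away from zero and $\nabla G_2\to0$. Along a further subsequence $G_2$ tends to a critical value $c_2$. Then $b-c_1=\psi_\sigma(c_2)=\lambda c_2$ for some $\lambda\in[0,1]$, a contradiction.

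Put $\cN:=1+|\nabla S|$. The claim and (\ref{gradS}) give
\[
e^{|w|}\lesssim\cN,\qquad (1+e^w\alpha_i)|\nabla G_i|\le\cN .
\]
If $\nabla S$ converges along a sequence, then $w$ is bounded and the $\nabla G_i$ subconverge. This proves (T2). The Hessian of $S$ differs by an operator of finite rank from the direct sum of the operators $(1+e^w\alpha_i)\nabla^2G_i$, which proves (T1). Since $|\psi''|\le\psi'$, we have $\|\nabla^2\varphi\|\lesssim1+\sum_i\alpha_i|\nabla G_i|^2$. Hence $e^w\|\nabla^2\varphi\|\lesssim\cN^2$, and (T3) follows. At a critical point the Hessian of $S$ is block diagonal, with blocks $(1+e^w\alpha_i)\nabla^2G_i$ and $-2e^{-w}$.
\end{proof}

For $c>0$ consider the tame function
\[
D_c(u):=\tfrac13u^3-a^2u+\tfrac23a^3,\qquad a:=(3c/4)^{1/3},\quad u\in\R .
\]
It has a local minimum at $u=a$ with value $0$ and a local maximum at $u=-a$ with value $c$. So $f\oplus D_c$ has two copies of each critical point of $f$. Truncation undoes this doubling.

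\begin{lemma}\label{undo}
If the critical values of the tame family $f$ lie in $(-b,b)$, where $b>0$, and $c\ge2b$, then $(f\oplus D_c)^{<b}\simeq f\oplus q$. The homotopy consists of Morse functionals at parameters where $f$ is Morse.
\end{lemma}

\begin{proof}
By Lemma \ref{trunc}, $(f\oplus D_c)^{<b}\simeq f\oplus g$ with $g:=D_c^{<b}$. The function $g$ has exactly one critical point, which is non-degenerate. After translations, this point is $0$ and $g(0)=0$. The functions $g_\tau(x):=\tau^{-2}g(\tau x)$, $\tau\in(0,1]$, extend smoothly to $\tau=0$ by a form $q$. They satisfy (T3) because $\nabla^2g_\tau(x)=\nabla^2g(\tau x)$ and $|\nabla g(\tau x)|\le|\nabla g_\tau(x)|$. They satisfy (T2) because $\nabla g$ is proper and $|\nabla g(x)|\gtrsim\min\{1,|x|\}$.
\end{proof}

\section{The finite dimensional models}\label{modelsec}

Let $g_t$ be a tame family on $\R^n$. Its critical values are bounded, and $|\nabla g_t|\ge1$ outside a ball. Hence the bounded orbits of $-\nabla g_t$ have uniformly bounded length outside this ball, and they lie in a fixed compact set. We use the following standard properties of the Conley index, see \cite{con78}. The pointed homotopy type $I(g_t)$ is that of a finite complex and does not depend on $t$. If $q$ has Morse index $k$, then $I(g\oplus q)=\Sigma^kI(g)$. If $b_0<b$ are regular values, the set of bounded orbits in $g^{-1}([b_0,b])$ has index $\{g\le b\}/\{g\le b_0\}$.

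\begin{proposition}\label{finite}
The map $g\mapsto[I(g)]$ is a bijection from the set of stable homotopy classes of tame functions on finite dimensional spaces onto $\cS$. Each class contains a function with bounded Hessian.
\end{proposition}

\begin{proof}
Given a non-empty finite complex $K$, choose a smooth function $\psi$ on a sphere $S^{n-1}$ such that $0$ is a regular value and $\{\psi<0\}$ is homotopy equivalent to $K$. Let $g(x)=|x|^2\psi(x/|x|)$ for $|x|\ge1$. Then $g$ has bounded Hessian and $|\nabla g(x)|\gtrsim|x|$ for $|x|\ge1$, so $g$ is tame. Its low sublevels are homotopy equivalent to $K$, so $I(g)=\Sigma K$.

It remains to prove injectivity. Let $[I(g_0)]=[I(g_1)]$. After adding linear functions and quadratic forms, we may assume that $g_0,g_1$ are Morse functions on $\R^{n-1}$, that $I(g_0)=I(g_1)$, and that all Morse indices lie in $[2,m]$, where $m\ge2$ and $n\ge2m+3$.

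\smallskip
\emph{Step 1: making the functions agree at infinity.} Let all critical values lie in $(-b,b)$, and let $\pm a$ be the critical points of $D_{2b}$. Choose a ball $\mathbb B$ outside of which $|\nabla g_i|>a$. Take it so large that $g_i<-b$ wherever an orbit issuing from a critical point meets $\partial\mathbb B$. Let $r\ge0$ be smooth, with $r=0$ on $\mathbb B$, $|\nabla r|\le1$, and $r(x)-|x|$ constant for large $|x|$. Consider
\[
g_i(x)+D_{2b}(u)+\lambda u\,r(x),\qquad\lambda\in[0,1].
\]
The gradient is $(\nabla g_i+\lambda u\nabla r,\ u^2-a^2+\lambda r)$. So this homotopy is tame, and its critical points and critical values are those of $g_i\oplus D_{2b}$.

For $\lambda=1$ the derivative in $u$ is a proper function on $\R^n$. We may therefore deform $g_i$ outside $\{r\le a^2+1\}$ through any family satisfying (T3), without affecting tameness or the critical points. Let $\beta\in C_c^\infty$ equal $1$ on that set. We use the family $\beta g_i+(1-\beta)g_i^\tau$, where
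\[
g_i^\tau(x):=g_i(0)+dg_i(0)x+\int_0^1(1-s)\,d^2g_i(s\tau x)[x,x]\,ds,\qquad\tau\in[0,1].
\]
It satisfies (T3), because $\nabla^2g_i^\tau(x)=\nabla^2g_i(\tau x)$ and $|\nabla g_i(\tau x)|\lesssim1+|\nabla g_i^\tau(x)|$. We have $g_i^1=g_i$, while $g_i^0$ is a polynomial of degree at most two, which we then scale to zero. Finally we multiply $\beta g_i$ by a slowly varying cut-off function of $u$ that equals $1$ for $|u|\le a+1$. This creates no critical points.

We obtain tame functions $\rho_0,\rho_1$ on $\R^n$ such that $\rho_0=\rho_1$ and $\partial_u\rho_i>0$ outside a compact set. By Lemmas \ref{trunc} and \ref{undo}, $\rho_i^{<b}\sim g_i$.

\smallskip
\emph{Step 2: matching the sublevels.} For $b_0\ll0$ the set $H:=\{\rho_i\le b_0\}$ does not depend on $i$ and is the region below the graph of a smooth function of $x$. The set $A_i:=\{\rho_i\le b\}$ is obtained from $H$ by attaching finitely many handles with indices in $[2,m]$. By the choice of $\mathbb B$, the bounded orbits of $-\nabla\rho_i$ in $A_i$ are those of $-\nabla g_i$, placed at the local minimum $u=a$. So $A_i/H$ represents $I(g_i)$. Since $H$ is contractible, there is a homotopy equivalence $\varphi:A_0\to A_1$ that is the identity on $H$.

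We claim that a compactly supported isotopy of $\R^n$ takes $A_0$ to $A_1$. This is the usual uniqueness argument for stable thickenings, compare \cite{wal66}. Shrink $A_0$ to the union $A_0'$ of $H$ and thin handles. We move these handles one at a time into the interior of $A_1$, so that the inclusion becomes homotopic to $\varphi$ relative to $H$. Suppose this has been done for the union $A'$ of $H$ and some of the handles. Then $\varphi$ provides a singular disk in $A_1$ bounded by the attaching sphere of the next handle. By general position we may assume that this disk is embedded and that its interior misses $A'$. The complement of $A'$ in $\R^n$ is $m$-connected, and $n\ge2m+3$. So the core of the handle is isotopic to this disk in the complement, relative to the boundary. We extend this isotopy and make the handle thin.

In the end the inclusion of $A_0'$ in the interior of $A_1$ is a homotopy equivalence. The region between $\partial A_0'$ and $\partial A_1$ and both its ends are simply connected, since the cores have codimension at least three. By excision this region is an h-cobordism. For large $|x|$ it is trivialized by vertical segments. The relative h-cobordism theorem \cite{sma62,mil65} extends this trivialization, so an isotopy expands $A_0'$ to $A_1$.

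The whole isotopy can be taken to be stationary for large $|u|$, locally uniformly in $x$, and vertical for large $|x|$. For large $|x|$ the sets $A_0$ and $A_1$ coincide. Convex interpolation with the identity on vertical lines therefore gives a compactly supported isotopy $\phi_s$ with $\phi_1(A_0)=A_1$.

\smallskip
\emph{Step 3.} Follow the homotopy $\rho_0\circ\phi_s^{-1}$ by the linear homotopy from $\rho_0\circ\phi_1^{-1}$ to $\rho_1$. Both are stationary outside a compact set, and $b$ is a regular value throughout. By Lemma \ref{trunc}, $\rho_0^{<b}\simeq\rho_1^{<b}$. Hence $g_0\sim g_1$.
\end{proof}

\section{A slowly varying function on the target}\label{slowsec}

In this section and the next two we fix a tame family $f_t$, $t\in T:=[0,1]$, on $\HH$. We put $F_t:=\nabla f_t$ and choose $b\ge1$ such that all critical values lie in $(-b,b)$. We also fix an orthonormal basis of $\HH$. The span of its first $n$ vectors is $V_n$, and $P_n$ is the orthogonal projector onto $V_n$. The projector onto a subspace $E$ is denoted by $P_E$, and $\la y\ra:=(1+|y|^2)^{1/2}$.

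\begin{lemma}\label{separate}
For every compact set $Z\subset T\times\HH$ and all large $n$ the following holds. If $(t,z)$ is within distance $1/n$ of $Z$ and $|F_t(x)-F_t(z)|\le1/n$, then
\begin{equation}\label{sep}
|x-z|\le n|F_t(x)-F_t(z)|+2|P_n(x-z)| .
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(t_n,z_n,x_n)$ with $n\to\infty$. By compactness and (T2), we may assume that they converge to some $(t,z,x)$. The unit vectors $e_n:=(x_n-z_n)/|x_n-z_n|$ have a convergent subsequence. This is clear if $x\ne z$. If $x=z$, the failure of (\ref{sep}) gives $dF_t(z)e_n\to0$, and we use that $dF_t(z)$ is Fredholm. Along this subsequence $|P_ne_n|\to1$. But the failure of (\ref{sep}) also gives $|P_ne_n|<1/2$.
\end{proof}

Let $O_n$ be the interior of the set of all $y\in\HH$ such that
\begin{equation}\label{On}
|x_1-x_2|\le2|P_n(x_1-x_2)|\qquad\text{whenever } t\in T \text{ and } F_t(x_1)=F_t(x_2)=y .
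\end{equation}
The sets $O_n$ increase with $n$. Since proper maps are closed, Lemma \ref{separate} applied to $Z=F^{-1}(y)$ shows that they cover $\HH$.

\begin{lemma}\label{action}
There is $\kappa>0$ such that, if $F_t(x_1)=F_t(x_2)=y$ and $\Delta:=f_t(x_1)-f_t(x_2)-\la y,x_1-x_2\ra$, then
\[
\la y\ra\,|x_1-x_2|\ge\kappa\min\{1,|\Delta|^{1/2}\}.
\]
\end{lemma}

\begin{proof}
By (T3), $\|\nabla^2f_t\|\le5C\la y\ra^2$ wherever $|F_t-y|\le\la y\ra$. Put $d:=|x_1-x_2|$ and suppose that $5C\la y\ra d<1$. A continuity argument gives $|F_t-y|\le5C\la y\ra^2d$ on the segment from $x_1$ to $x_2$. Hence $|\Delta|\le5C\la y\ra^2d^2$.
\end{proof}

On a large ball of $V_n$, inequality (\ref{On}) may hold only with a projector of much higher rank, and enlarging $n$ reproduces the problem. The next lemma breaks this circle. It gives a cut-off function that varies slowly, but only in the directions that are needed at the given point.

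\begin{lemma}\label{slow}
For every $\gamma>0$ there are $N$ and $\theta\in C_c^\infty(V_N,[0,1])$ with $\theta(0)=1$ and the following property. For every $y\in\supp\theta$ there is $n\le N$ such that
\[
y\in O_n\qquad\text{and}\qquad\la y\ra\,|P_n\nabla\theta(y)|\le\gamma .
\]
\end{lemma}

\begin{proof}
Let $\mathbb B_n$ be the closed unit ball of $V_n$. We define compact sets $K_i\subset V_{n_i}$, starting from $K_0:=\{0\}$ and $n_0:=1$. At step $i$, call $r\in(0,1]$ admissible if $K_{i-1}+r\mathbb B_n\subset O_n$ for some $n\ge n_{i-1}$. All small $r$ are admissible. Choose an admissible $r_i$ that is at least half the supremum of the admissible numbers, and a corresponding $n_i$. Put
\[
K_i:=K_{i-1}+r_i\mathbb B_{n_i}\subset O_{n_i},\qquad R_i:=r_1+\dots+r_i .
\]

We claim that $R_i\to\infty$. Otherwise $\bigcup_iK_i$ is totally bounded, so its closure is compact. Then there is $\rho\in(0,1]$ such that its closed $\rho$-neighborhood lies in $O_n$ for all large $n$. So $\rho$ is admissible at every step and $r_i\ge\rho/2$, a contradiction.

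Since $r_i\le1$, it follows that $\sum_ir_i/(2+R_i)=\infty$. Choose $k$ and weights $\lambda_1,\dots,\lambda_k$ with
\[
0\le\lambda_i\le\frac{\gamma\,r_i}{2(2+R_i)},\qquad\sum_{i=1}^k\lambda_i=1,
\]
and put $N:=n_k$.

For every open neighborhood $U$ of $K_i$ in $V_N$ there is $\theta_i\in C_c^\infty(U,[0,1])$ that equals $1$ near $K_{i-1}$ and satisfies $|P_{n_i}\nabla\theta_i|\le2/r_i$. Indeed, let $d$ be the distance from $K_{i-1}$ for the norm $|P_{n_i}y|+\nu|y-P_{n_i}y|$. The set $\{d\le r_i\}$ lies within distance $r_i/\nu$ of $K_i$. So we can take $\nu$ large and mollify $\max\{0,\min\{1,2-2d/r_i\}\}$.

We choose $\theta_k,\dots,\theta_1$ in this order. The support of $\theta_i$ is taken inside $O_{n_i}\cap\{|y|<R_i+1\}$ and, if $i<k$, inside the interior of $\{\theta_{i+1}=1\}$. Let $\theta:=\sum_i\lambda_i\theta_i$. Given $y\in\supp\theta$, let $i$ be the least index with $y\in\supp\theta_i$. All other $\theta_j$ are constant near $y$. So $\nabla\theta(y)=\lambda_i\nabla\theta_i(y)$, and $n:=n_i$ has the required properties.
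\end{proof}

We apply this lemma with $\gamma:=\kappa/(16b)$ and put
\[
V:=V_N,\qquad h:=2b\,\theta^2\in C_c^\infty(V).
\]
Thus $h(0)=2b$. In the space $V\times V\times\R$ of one-jets over $V$, consider the sets
\[
\Lambda_t:=\bigl\{\bigl(y,\,-P_Vx,\,f_t(x)-\la y,x\ra\bigr)\bigm| F_t(x)=y\in V\bigr\}.
\]
By (T2), the set $\bigcup_t\{t\}\times\Lambda_t$ is compact over each compact subset of $V$. For a smooth function $k$ on $V$ let
\[
\Lambda_t+k:=\{(y,\,p+\nabla k(y),\,z+k(y))\mid(y,p,z)\in\Lambda_t\}.
\]

\begin{proposition}\label{disjoint}
For all $\epsilon>0$ and $s,t\in[0,1]$, the sets $\Lambda_t$ and $\Lambda_t+\epsilon+sh$ have no common point over $\supp h$.
\end{proposition}

\begin{proof}
A common point over $y\in\supp h$ gives $x_1,x_2\in F_t^{-1}(y)$ with $P_V(x_2-x_1)=s\nabla h(y)$ and $\Delta=\epsilon+sh(y)$. Let $n$ be as in Lemma \ref{slow}. By (\ref{On}) and Lemma \ref{action},
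\[
0<\tfrac{\kappa}{2}\min\{1,\Delta^{1/2}\}\le\la y\ra|P_n(x_1-x_2)|=4bs\,\theta(y)\la y\ra|P_n\nabla\theta(y)|\le\tfrac{\kappa}{4}s\,\theta(y).
\]
This is impossible, because $s\,\theta(y)\le\min\{1,\Delta^{1/2}\}$.
\end{proof}

\section{How to pull two copies apart}\label{apartsec}

Fix a closed ball $B\subset V$ that contains $\supp h$ in its interior.

\begin{definition}
A \emph{generating family} with fiber $X$ is a smooth function $S(y;\xi)$ on $V\times X$, possibly depending on parameters in a cube, such that:
\begin{enumerate}[(i)]
\item $\nabla_\xi^2S$ is everywhere Fredholm;
\item $(y,\nabla_\xi S)$ is a proper function of $y$, $\xi$ and the parameters;
\item the norm of the Hessian in $(y,\xi)$ is $\lesssim1+|y|^2+|\nabla_\xi S|^2$.
\end{enumerate}
Its \emph{jet set} is $\Sigma(S):=\{(y,\nabla_yS,S)\mid\nabla_\xi S=0\}$. Given a positive function $k$ on $V$, we call $S_t$ a \emph{$k$-double} if the part of $\Sigma(S_t)$ over $B$ is contained in $\Lambda_t\cup(\Lambda_t+k)$. A double may depend on further parameters, and it may be given for a single value of $t$.
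\end{definition}

For $\epsilon>0$ and $s\in[0,1]$, the basic example of an $(\epsilon+sh)$-double is
\begin{equation}\label{basic}
S^s_t(y;x,u):=f_t(x)-\la y,x\ra+D_{\epsilon+sh(y)}(u).
\end{equation}

Let $\Gamma(y,p,z)$ be a compactly supported smooth function on $V\times V\times\R$ with $|\partial_z\Gamma|\le1/2$, possibly depending on parameters. As in \cite{che96,cha95}, we define a function with fiber $V\oplus V\oplus X$ by
\[
(\cT_\Gamma S)(y;y',p,\xi):=\zeta+\Gamma(y,p,\zeta),\qquad\zeta:=S(y';\xi)+\la p,y-y'\ra .
\]

\begin{lemma}\label{step}
Let $S$ be a generating family. Then:
\begin{enumerate}[(i)]
\item $\cT_\Gamma S$ is a generating family;
\item $\cT_\Gamma(S\oplus Q)$ is homotopic to $\cT_\Gamma S\oplus Q$, and $\cT_0S$ is homotopic to $S(y;\xi)+\la p,y-y'\ra$, through generating families with constant jet set.
\end{enumerate}
\end{lemma}

\begin{proof}
With $m:=1+\partial_z\Gamma\in[\frac12,\frac32]$, the gradient of $\cT_\Gamma S$ in $(y',p,\xi)$ is
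\begin{equation}\label{gradT}
\bigl(m(\nabla_yS(y';\xi)-p),\ \ m(y-y')+\nabla_p\Gamma,\ \ m\nabla_\xi S(y';\xi)\bigr).
\end{equation}
Suppose that $y$, the parameters and this vector converge along a sequence. The second component shows that $y'$ subconverges, then the third shows that $\xi$ does, and then the first shows that $p$ does. The fiber Hessian is $m\nabla^2_\xi S$ up to finite rank.

Put $\cN:=1+|y|+|\nabla_{(y',p,\xi)}\cT_\Gamma S|$. By (\ref{gradT}), $|y'|$ and the fiber gradient of $\zeta$ are $\lesssim\cN$. So the Hessian of $\zeta$ is $\lesssim\cN^2$. On the support of $\Gamma$ the vector $\nabla_y\zeta=p$ is bounded. The chain rule now bounds the Hessian of $\cT_\Gamma S$ by a multiple of $\cN^2$. This proves (i).

The homotopies in (ii) are
\[
\zeta+Q+\Gamma(y,p,\zeta+\sigma Q)\qquad\text{and}\qquad S(y+\sigma(y'-y);\xi)+\la p,y-y'\ra,\qquad\sigma\in[0,1].
\]
They are generating families by the same argument. At a fiber-critical point of the first, $(1+\sigma\partial_z\Gamma)\nabla Q=0$, so the variable of $Q$ vanishes. At a fiber-critical point of the second, $y'=y$, $\nabla_\xi S=0$ and $p=\sigma\nabla_yS$. In both cases the jet set does not depend on $\sigma$.
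\end{proof}

Fix $\epsilon>0$, and write $\Lambda^i_{s,t}:=\Lambda_t+i(\epsilon+sh)$ for $i=0,1$. By Proposition \ref{disjoint} and compactness, there are a smooth compactly supported function $\chi_{s,t}(y,p,z)$ of all its variables and a number $\rho>0$ with the following properties. The $\rho$-neighborhood of $\supp h$ is contained in $B$. On the $\rho$-ball around each point of $\Lambda^i_{s,t}$ lying over this neighborhood, $\chi_{s,t}=i$. Put
\[
\Gamma_{s,\delta}(y,p,z):=\delta\,h(y)\,\chi_{s,t}(y,p,z).
\]

\begin{lemma}\label{move}
There is $\delta_0>0$ such that, for $s\in[0,1]$ and $\delta\in[0,\delta_0]$, the operation $\cT_{\Gamma_{s,\delta}}$ maps $(\epsilon+sh)$-doubles to $(\epsilon+(s+\delta)h)$-doubles.
\end{lemma}

It is essential that $\delta_0$ does not depend on the double.

\begin{proof}
Write $\Gamma=\Gamma_{s,\delta}$ and take $\delta_0$ so small that $|\partial_z\Gamma|\le1/2$. Let $S$ be an $(\epsilon+sh)$-double, and let (\ref{gradT}) vanish at a point with $y\in B$. Then $j:=(y',p,S(y';\xi))$ belongs to $\Sigma(S)$, and $|y-y'|\le2|\nabla_p\Gamma|$.

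If $y\notin\supp h$, then $\Gamma$ vanishes near $(y,p,\zeta)$. So $y'=y$ and $j\in\Lambda^i_{s,t}$ for some $i$. Suppose that $y\in\supp h$. Since $\chi$ has compact support, both $|y-y'|$ and $|\la p,y-y'\ra|$ are at most $C\delta$, where $C$ depends only on $h$ and $\chi$. For small $\delta_0$ it follows that $j$ lies on some $\Lambda^i_{s,t}$ and is at distance less than $\rho$ from $(y,p,\zeta)$. Hence $\chi_{s,t}=i$ near $(y,p,\zeta)$.

In both cases, near the given point we have
\begin{equation}\label{localform}
\cT_\Gamma S=S(y';\xi)+\la p,y-y'\ra+i\delta\,h(y).
\end{equation}
So $y'=y$, and the corresponding jet belongs to $\Lambda^i_{s,t}+i\delta h$.
\end{proof}

Fix an integer $\ell\ge1/\delta_0$. Let $\cT^s$ be the composition of $\ell$ of these operations, with step size $\delta=(1-s)/\ell$, leading from $s$ to $1$. It depends smoothly on $s$ and maps $(\epsilon+sh)$-doubles to $(\epsilon+h)$-doubles. The restriction of an $(\epsilon+h)$-double to $y=0$ is a tame family. Since $h(0)=2b$, its critical values lie in $(-b,b)\cup(b,\infty)$. By Lemma \ref{trunc}, each $\epsilon$-double $S$ therefore defines a tame family
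\[
\cR S:=\bigl((\cT^0S)(0;\cdot)\bigr)^{<b}.
\]

\begin{proposition}\label{R}
The operation $\cR$ has the following properties.
\begin{enumerate}[(i)]
\item It adds finitely many variables, it commutes with linear changes of the fiber variables, and it maps homotopies of $\epsilon$-doubles to tame homotopies.
\item $\cR(S\oplus Q)\simeq\cR S\oplus Q$.
\item $\cR S^0\simeq f\oplus q$, where $S^0$ is the $\epsilon$-double (\ref{basic}).
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (i) is clear from the construction. Statement (ii) follows by applying Lemma \ref{step}(ii) at each of the $\ell$ steps, and then Lemma \ref{trunc} with $G_2=Q$.

For (iii), the homotopy $s\mapsto(\cT^sS^s)(0;\cdot)$ is tame and has $b$ as a regular value. The operation $\cT^1$ is the $\ell$-th iterate of $\cT_0$. By Lemma \ref{step}(ii), we can therefore continue this homotopy to $f\oplus q'\oplus D_{\epsilon+2b}$ without changing the critical values. Now truncate at $b$ and apply Lemma \ref{undo}.
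\end{proof}

The proof of (iii) uses only that $f$ is tame and produces the sets $\Lambda_t$. So (iii) also holds for any other tame functional producing the same set $\Lambda_t$.

\section{Reduction of thin doubles to finite dimensions}\label{thinsec}

We call a functional on $\HH$ \emph{standard} if it has the form $g(P_kx)+\frac12\sum_{j>k}\pm x_j^2$ in our basis, for some $k$ and some signs. Note that $V$, $h$ and $B$ do not depend on $\epsilon$. In this section we prove the following result.

\begin{proposition}\label{thin}
For small $\epsilon>0$ there are an $\epsilon$-double $S^{\fin}$ with finite dimensional fiber and forms $q$, $Q$ such that $S^0\oplus q$ is homotopic to $S^{\fin}\oplus Q$ through $\epsilon$-doubles.

If $f_0$ and $f_1$ are standard, we can also arrange the following for $t=0,1$ and some arbitrarily large $n$. The restriction of $S_t^0$ to $\{x\in V_n\}$, plus a form $q_t$, is homotopic to $S^{\fin}_t$ through $\epsilon$-doubles with finite dimensional fiber.
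\end{proposition}

Here, as before, linear changes of the fiber variables are understood. The idea is to replace $f$ by its second order Taylor polynomial at a moving base point. The base point is chosen so that nothing changes on the compact set
\[
Z:=\{(t,x)\in T\times\HH\mid F_t(x)\in B\}.
\]
The variable $u$ is then used to suppress all other critical points.

\begin{lemma}\label{iota}
There are subspaces $V\subset E_0\subset E\subset V'$ among the $V_n$, and a smooth map $(t,v)\mapsto\iota_t(v)$ from $T\times E$ to $\HH$ that is independent of $v$ for large $|v|$, with the following properties.
\begin{enumerate}[(i)]
\item Near $Z$, the maps $(I-P_{E_0})F_t:\HH\to E_0^\perp$ are submersions. So $M:=\{(t,x)\mid F_t(x)\in E_0\}$ and its slices $M_t$ are finite dimensional manifolds near $Z$.
\item $\iota_t(P_Ex)=x$ for all $(t,x)\in M$ near $Z$.
\item $F_t(\iota_t(v))\in V'$ for all $(t,v)$.
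\item $V'=V_n$, where $n$ is as in Lemma \ref{separate} for the compact set $\{(t,\iota_t(v))\}$.
\end{enumerate}
These properties persist when $V'$ is enlarged.
\end{lemma}

\begin{proof}
For a compact family of Fredholm operators, a sufficiently large $V_n$ is transverse to all their images. This gives (i). The unit secant vectors of a compact piece of $M$ form a relatively compact set, on which $P_n$ tends uniformly to the identity. Hence, for large $E$, the map $(t,x)\mapsto(t,P_Ex)$ embeds a neighborhood of $Z$ in $M$ into $T\times E$. Extending its inverse and cutting off, we obtain a compactly supported map $j$ that satisfies (ii).

Choose $V_k\supset E$ such that $\Phi_t:=(I-P_k)F_t:\HH\to V_k^\perp$ is a submersion at all points $z=j_t(v)$. For $w\in V_k^\perp$ smaller than a fixed number, the equation $\Phi_t(z+\xi)=\Phi_t(z)-w$ has a unique small solution $\xi\perp\ker d\Phi_t(z)$. This solution depends smoothly on $(t,z,w)$. Take $w:=(I-P_{k'})F_t(z)$ with $k'\ge k$ large, and put $\iota_t(v):=z+\xi$. Then $F_t(\iota_t(v))\in V_{k'}$. If $(t,z)\in M$, then $w=0$ and $\xi=0$, so (ii) still holds. Finally choose $V'\supset V_{k'}$ so large that (iv) holds.
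\end{proof}

For $\tau\in[0,1]$ and $z,x\in\HH$, put $x':=x-z$ and
\begin{equation}\label{taylor}
f^\tau(z,x):=f(z)+\la F(z),x'\ra+\int_0^1(1-s)\,d^2f(z+s\tau x')[x',x']\,ds .
\end{equation}
Then $f^1(z,x)=f(x)$, and $f^0$ is a polynomial of degree at most two in $x$. The difference $f^\tau(z,x)-f(x)$ vanishes on the diagonal together with its first and second derivatives. For $\tau>0$,
\begin{equation}\label{taylor2}
f^\tau(z,x)=\tau^{-2}f(z+\tau x')+(1-\tau^{-2})f(z)+(1-\tau^{-1})\la F(z),x'\ra .
\end{equation}
From now on $z:=\iota_t(v)$. On $\HH\oplus E\oplus E$ we define
\[
G^\tau(x,v,p):=f^\tau(z,x)+\la p,v-x\ra,\qquad\eta:=(P_{V'}x,v,p).
\]
After the linear substitution $v\mapsto v+P_Ex$, the family $G^1$ becomes $f\oplus q$. The homotopy $G^\tau$ need not be tame. The next lemma shows that it is tame once the finite dimensional variable $\eta$ is controlled.

\begin{lemma}\label{relative}
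The Hessian of $G^\tau$ is Fredholm, and the map $(\tau,t,x,v,p)\mapsto(\eta,\nabla_xG^\tau)$ is proper. With $\cN:=1+|\eta|+|\nabla_xG^\tau|$, we have $\|\nabla^2G^\tau\|\lesssim\cN^2$. For $\tau=0$ we have $|x|\lesssim\cN$.
\end{lemma}

\begin{proof}
The first claim follows from $\nabla_x^2G^\tau=\nabla^2f(z+\tau x')$. We have
\begin{equation}\label{omega}
\nabla_xG^\tau=F(z)+\omega-p,\qquad\omega:=\tau^{-1}\bigl(F(z+\tau x')-F(z)\bigr),
\end{equation}
where $\omega=dF(z)x'$ for $\tau=0$. So $|\omega|\lesssim\cN$. Apply (\ref{sep}) to the points $z+\tau x'$ and $z$, and divide by $\tau$. We find a constant $c>0$ such that
\begin{equation}\label{small}
\tau\cN\le c\quad\Longrightarrow\quad|x'|\lesssim\cN .
\end{equation}
By continuity this includes $\tau=0$, which gives the last claim.

Suppose that $\tau$, $t$, $\eta$ and $\nabla_xG^\tau$ converge along a sequence. Then $z$ and $\omega$ converge. If the limit of $\tau$ is positive, then $F(z+\tau x')$ converges, and $x'$ subconverges by (T2). If $\tau\to0$, then $x'$ is bounded by (\ref{small}), so $\omega-dF(z)x'\to0$, and $x'$ subconverges by (T1). This proves properness.

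To estimate the Hessian, note that $\iota$ has bounded derivatives and that the derivatives of $f$ up to order four are bounded near its compact image. If $c$ is small enough and $\tau\cN\le c$, then by (\ref{small}) the segment from $z$ to $z+\tau x'$ stays in that neighborhood. Formula (\ref{taylor}) then gives $\|\nabla^2G^\tau\|\lesssim1+|x'|^2\lesssim\cN^2$.

If $\tau\cN\ge c$, we use (\ref{taylor2}). By (T3), the Hessian in $(x,v)$ of its first term is
\[
\lesssim\tau^{-2}\bigl(1+|F(z+\tau x')|^2\bigr)\lesssim\tau^{-2}+|\omega|^2\lesssim\cN^2 .
\]
The Hessian of the second term is $\lesssim\tau^{-2}$. By Lemma \ref{iota}(iii), the third term depends on $x$ only through $P_{V'}x$, so its Hessian is $\lesssim\tau^{-1}(1+|\eta|)$. Both bounds are $\lesssim\cN^2$.
\end{proof}

Let $\mathcal C$ be the set of all $(\tau,t,y,x,v,p)$ such that $y\in B$ and $(x,v,p)$ is a critical point of $G_t^\tau-\la y,x\ra$. It contains the compact set
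\[
\cZ:=\{(\tau,t,F_t(x),x,P_Ex,0)\mid\tau\in[0,1],\ (t,x)\in Z\},
\]
on which $x'=0$. For $\tau=1$ the two sets coincide.

\begin{lemma}\label{isolated}
The map $(t,\eta)$ sends $\cZ$ and $\mathcal C\setminus\cZ$ to disjoint closed sets.
\end{lemma}

\begin{proof}
We first show that $\cZ$ is open in $\mathcal C$. At a point of $\mathcal C$ near $\cZ$ the critical point equations give
\[
v=P_Ex,\qquad p=O(|x'|^2),\qquad F_t(x)=y+O(|x'|^2).
\]
The smooth map $x'=x-\iota_t(P_Ex)$ vanishes on $M$ near $Z$. By Lemma \ref{iota}(i) it follows that
\[
|x'|\lesssim|(I-P_{E_0})F_t(x)|\lesssim|x'|^2 .
\]
So $x'=0$, and the point lies in $\cZ$. Hence $\mathcal C\setminus\cZ$ is closed, and so is its image, by Lemma \ref{relative}.

Now take a point of $\mathcal C$ with the same $(t,\eta)$ as a point of $\cZ$. Then $p=0$, $(t,z)\in Z$ and $P_Ex'=0$. By (\ref{omega}), $F_t(z)+\omega=y$. If $\tau>0$, then
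\[
F_t(z+\tau x')=(1-\tau)F_t(z)+\tau y\in B .
\]
So $(t,z+\tau x')\in Z$, and Lemma \ref{iota}(ii) gives $x'=0$. If $\tau=0$, then $dF_t(z)x'\in V$, so $x'$ is tangent to $M_t$ at $z$. Differentiating Lemma \ref{iota}(ii) gives $x'=0$ again. In both cases the point lies in $\cZ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thin}]
By Lemma \ref{isolated} there is a smooth function $r(t,\eta)\ge0$ that vanishes near the image of $\cZ$, is positive on the image of $\mathcal C\setminus\cZ$, and equals $|\eta|$ for large $|\eta|$. Consider
\[
S^{\tau,\lambda}(y;x,v,p,u):=G^\tau(x,v,p)-\la y,x\ra+D_\epsilon(u)+\lambda u\,r(t,\eta),
\]
where $(\tau,\lambda)$ runs first from $(1,0)$ to $(1,1)$ and then from $(1,1)$ to $(0,1)$. This homotopy starts at $S^0\oplus q$. Its fiber gradient is
\begin{equation}\label{gradloc}
\bigl(\nabla G^\tau-(y,0,0)+\lambda u\nabla r,\ \ u^2-a^2+\lambda r\bigr),\qquad a=(3\epsilon/4)^{1/3}.
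\end{equation}
Here $\nabla r$ is bounded and takes values in a finite dimensional space, and $\nabla^2r$ is bounded. The last component of (\ref{gradloc}) bounds $u^2$, and for $\lambda=1$ it also bounds $|\eta|$. So $S^{\tau,\lambda}$ is a homotopy of generating families. On the first leg this follows from the tameness of $G^1$, and on the second from Lemma \ref{relative}.

\smallskip
\emph{The homotopy consists of doubles.} We claim that, for small $\epsilon$, the function $r$ vanishes near every fiber-critical point over $B$. Take a sequence of such points with $\epsilon\to0$. By (\ref{gradloc}), $u\to0$, $\lambda r\to0$ and $\nabla G^\tau-(y,0,0)\to0$. On the first leg, the tameness of $G^1$ gives a limit point in $\mathcal C$ with $\tau=1$. On the second leg $\eta$ is bounded, and Lemma \ref{relative} gives a limit point in $\mathcal C$ with $r=0$. In both cases the limit lies in $\cZ$, near which $r$ vanishes. This proves the claim.

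We fix such an $\epsilon$. The fiber-critical points over $B$ are then exactly the points of $\cZ$, with $u=\pm a$. At these points $x'=0$ and $p=0$, so $S^{\tau,\lambda}$ is an $\epsilon$-double.

\smallskip
\emph{Splitting off a quadratic form.} Write $x=x_0+w$ with $x_0\in V'$ and $w\in W:=V'^\perp$. Then
\[
S^{0,1}=\hat S(y;x_0,v,p,u)+\la\beta(t,v,x_0),w\ra+\tfrac12\la A(t,v)w,w\ra .
\]
Here $\beta$ is affine in $x_0$, the operator $A$ is self-adjoint and Fredholm on $W$, and both are independent of $v$ for large $|v|$. Lemma \ref{linear} gives a splitting $W=W_0\oplus W_1$ with $\dim W_0<\infty$ and isomorphisms $U(t,v)$ such that $U^*AU=A_0(t,v)\oplus A_1$, where $A_1$ is constant and invertible. Put $\gamma:=-UA_1^{-1}P_{W_1}U^*\beta$ and substitute
\[
w=U(\sigma t,\sigma v)w'+\sigma\gamma(t,v,x_0),\qquad\sigma\in[0,1].
\]
For $\sigma=0$ this is a fixed linear change of variables. For $\sigma=1$ it turns $S^{0,1}$ into $S^{\fin}\oplus Q$, where $Q(w_1)=\frac12\la A_1w_1,w_1\ra$ and $S^{\fin}$ has fiber $V'\oplus E\oplus E\oplus\R\oplus W_0$.

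These substitutions do not change the jet set. They leave $\eta$ and $\partial_uS^{0,1}$ unchanged, and they multiply $\nabla_xS^{0,1}$ by isomorphisms that are uniformly bounded together with their inverses. By Lemma \ref{relative}, properness is preserved, and all variables are bounded by a multiple of $1+|y|$ plus the norm of the new fiber gradient. Apart from terms whose Hessian is $\lesssim1+|u|$, the new function is a polynomial of degree at most two in $(x_0,w')$ whose coefficients have bounded derivatives in $v$. So the Hessian estimate holds too, and the substitutions give a homotopy of $\epsilon$-doubles.

\smallskip
\emph{Standard ends.} Let $f_t$ be standard for $t=0,1$. Take $V'$ so large that $f_t=f_t|_{V'}\oplus Q_t$ for these $t$. Then $F_t^{-1}(V')=V'$, so $\iota_t$ takes values in $V'$ by Lemma \ref{iota}(iii). It follows that $S_t^{\tau,\lambda}$ is the direct sum of $Q_t$ and of its restriction to $\{x\in V'\}$. This restriction is a homotopy of $\epsilon$-doubles with finite dimensional fiber, and it ends at $\hat S_t$. Moreover, $\beta=0$ and $A(t,\cdot)$ is constant and invertible. By Lemma \ref{linear}, the same holds for $A_0(t,\cdot)$. So $S^{\fin}_t$ is the direct sum of $\hat S_t$ and a non-degenerate form on $W_0$.
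\end{proof}

\section{Proof of the main theorems}\label{proofsec}

The previous three sections combine into the following reduction theorem.

\begin{theorem}\label{reduction}
For every tame homotopy $f_t$ on $\HH$ there are a tame homotopy $g_t$ on a finite dimensional space and forms $q$, $Q$ such that $f\oplus q\simeq g\oplus Q$ as families. Moreover:
\begin{enumerate}[(i)]
\item if $f_t$ is Morse for some $t$, then the homotopy from $f_t\oplus q$ to $g_t\oplus Q$ consists of Morse functionals;
\item if $f_0$ and $f_1$ are standard, then $g_t\sim f_t|_{V_n}$ for $t=0,1$ and large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $V$, $h$ and $B$ as in Sections \ref{slowsec} and \ref{apartsec}. Then choose $\epsilon$ and $S^{\fin}$ by Proposition \ref{thin}, and finally define $\cR$ for this $\epsilon$. Put $g:=\cR S^{\fin}$. By Propositions \ref{R} and \ref{thin},
\[
f\oplus q\simeq\cR S^0\oplus q'\simeq\cR(S^0\oplus q')\simeq\cR(S^{\fin}\oplus Q)\simeq g\oplus Q .
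\]

If $f_t$ is standard and $n$ is large, then $f_t|_{V_n}$ produces the same set $\Lambda_t$ as $f_t$. So the same argument, applied to the second part of Proposition \ref{thin}, gives (ii).

For (i), let $f_t$ be Morse. Then the functionals $S_t^s(0;\cdot)$ are Morse. So are the functionals $S_t^{\tau,\lambda}(0;\cdot)$, since their critical points and the Hessians at these points do not depend on $(\tau,\lambda)$. The substitutions in Section \ref{thinsec} are diffeomorphisms. Each operation $\cT_\Gamma$ that we use preserves the Morse property at $y=0$, by the local form (\ref{localform}). The first homotopy of Lemma \ref{step}(ii) is stationary near its critical points, because there $\Gamma$ is independent of $z$. For the second, a vector in the kernel of the Hessian has zero $y'$-component, hence zero $\xi$-component, and hence vanishes. The remaining homotopies are those of Lemmas \ref{trunc} and \ref{undo}.
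\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{reduction}, applied to a constant homotopy, shows that every tame functional $f$ is stably homotopic to some $g\oplus Q$ with $g$ finite dimensional. We are therefore forced to put $\cI(f):=[I(g)]$.

To see that this is well defined, suppose that $g'_0\oplus Q_0\sim g'_1\oplus Q_1$. Every non-degenerate form is linearly isomorphic to a diagonal one with entries $\pm\frac12$, and $\mathrm{GL}(\HH)$ is connected \cite{kui65}. So there is a tame homotopy $f_t$ on $\HH$ whose ends are standard in the same basis and have $g'_0$ and $g'_1$ as their finite dimensional parts. Theorem \ref{reduction}(ii) gives a finite dimensional tame homotopy $g_t$ with $g_0\sim g'_0$ and $g_1\sim g'_1$. Hence $[I(g'_0)]=[I(g'_1)]$.

The type is also a stable homotopy invariant. Conversely, let $f_0\sim g_0\oplus Q_0$ and $f_1\sim g_1\oplus Q_1$ have the same type and the same invariant. Then $g_0\sim g_1$ by Proposition \ref{finite}. The forms $Q_0$ and $Q_1$ have the same type, so they become isomorphic after adding finite dimensional forms. Therefore $f_0\sim f_1$. The realization statement follows from Proposition \ref{finite}.
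\end{proof}

\begin{proof}[Proof of Theorem \ref{morse}]
Let $g_t$ be given by Theorem \ref{reduction}. In a tame homotopy of Morse functionals, the critical points form finitely many disjoint arcs, each projecting diffeomorphically onto the parameter interval. By Theorem \ref{reduction}(i), these arcs give a bijection between the critical points of $f_t$ and those of $g_t$ whenever $f_t$ is Morse.

The Hessian is invertible along these arcs. The spectral flow is homotopy invariant and additive under direct sums, and the parameter square and the underlying Hilbert space are contractible. So the spectral flow between two critical points of $f$ equals the one between the corresponding critical points of $g$. The latter is the difference of the Morse indices. Equation (\ref{relations}) is the Morse relation for the Conley index $I(g_t)=I(g_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
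For $y\in\HH$ the homotopy $f_t:=f-t\la y,\cdot\ra$ is tame, and $f_1$ is Morse if $y$ is a regular value of $\nabla f$. If $y$ is not attained, then the function $g_1$ of Theorem \ref{morse} has no critical points, so $\cI(f)$ is the class of a point. This proves (i).

In case (ii), the left-hand side of (\ref{relations}) for $t=0$ contains no two consecutive powers of $s$. Hence $R_0=0$ and $P(1)=k$. The claim follows from (\ref{relations}) for $t=1$.
\end{proof}

\appendix
\section{Families of self-adjoint Fredholm operators}\label{appsec}

The following lemma is a variant of the cogredient parametrix of Fitzpatrick, Pejsachowicz and Recht \cite{fpr99}.

\begin{lemma}\label{linear}
Let $E$ be a Euclidean space. Let $A(t,v)$, $(t,v)\in[0,1]\times E$, be a smooth family of self-adjoint Fredholm operators on a Hilbert space $W$ that is independent of $v$ for large $|v|$. Then there are an orthogonal splitting $W=W_0\oplus W_1$ with $\dim W_0<\infty$ and a smooth family $U(t,v)\in\mathrm{GL}(W)$ such that
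\[
U^*AU=A_0(t,v)\oplus A_1,
\]
where $A_1$ is constant and invertible. The maps $U$, $U^{-1}$ and the derivatives of $U$ are bounded. For every $t$ such that $A(t,\cdot)$ is constant, so is $U(t,\cdot)$.
\end{lemma}

\begin{proof}
We first let $v$ vary in a large closed ball $D$. Given a smooth family $L(t,v)$ of self-adjoint operators, solve
\[
\dot U=-\tfrac12L\dot AU,\qquad U(0,0)=I,
\]
along the segment from $(0,0)$ to $(t,0)$ and then along the segment from $(t,0)$ to $(t,v)$. Along these segments,
\[
(U^*AU)^{\textstyle\cdot}=\tfrac12U^*\bigl(\dot A(I-LA)+(I-AL)\dot A\bigr)U .
\]

By a partition of unity we can take for $L$ an inverse of $A$ modulo compact operators. Then $U^*AU-A(0,0)$ is compact. After a further constant congruence the family becomes $J+K(t,v)$, where $J=J^*=J^{-1}$ and $K(t,v)$ is compact. Choose a finite dimensional $J$-invariant subspace $W_0$ such that the compression of $K(t,v)$ to $W_1:=W_0^\perp$ has norm less than one on $[0,1]\times D$. The $W_1$-block of the family is then invertible, and block Gaussian elimination removes the off-diagonal blocks. Applying the differential equation to the $W_1$-block, with $L$ equal to its inverse, makes this block constant.

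None of these steps introduces a dependence on $v$ at those $t$ for which $A(t,\cdot)$ is constant. Finally we compose $U$ with a smooth radial map $\pi:E\to D$ that has bounded derivatives and satisfies $A(t,\pi(v))=A(t,v)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{am01} A. Abbondandolo and P. Majer, \emph{Morse homology on Hilbert spaces}, Comm. Pure Appl. Math. 54 (2001), 689--760.

\bibitem{am04} A. Abbondandolo and P. Majer, \emph{When the Morse index is infinite}, Int. Math. Res. Not. (2004), 3839--3854.

\bibitem{am05} A. Abbondandolo and P. Majer, \emph{A Morse complex for infinite dimensional manifolds, Part I}, Adv. Math. 197 (2005), 321--410.

\bibitem{ar20} A. Abbondandolo and T. O. Rot, \emph{On the homotopy classification of proper Fredholm maps into a Hilbert space}, J. Reine Angew. Math. 759 (2020), 161--200.

\bibitem{ar20b} A. Abbondandolo and T. O. Rot, \emph{The homotopy classification of proper Fredholm maps of index one}, arXiv:2005.03936.

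\bibitem{acgk} M. Abouzaid, S. Courte, S. Guillermou and T. Kragh, \emph{Twisted generating functions and the nearby Lagrangian conjecture}, arXiv:2011.13178.

\bibitem{acs26} L. Asselle, S. Cingolani and M. Starostka, \emph{Morse homology for strongly indefinite functionals on Banach spaces}, arXiv:2602.20863.

\bibitem{as69} M. F. Atiyah and I. M. Singer, \emph{Index theory for skew-adjoint Fredholm operators}, Publ. Math. IH\'ES 37 (1969), 5--26.

\bibitem{bn19} P. Bart{\l}omiejczyk and P. Nowak-Przygodzki, \emph{Gradient versus proper gradient homotopies}, arXiv:1910.12568.

\bibitem{cha95} M. Chaperon, \emph{On generating families}, in: The Floer memorial volume, Birkh\"auser, 1995, 283--296.

\bibitem{che96} Yu. V. Chekanov, \emph{Critical points of quasi-functions and generating families of Legendrian manifolds}, Funct. Anal. Appl. 30 (1996), 118--128.

\bibitem{cjs95} R. L. Cohen, J. D. S. Jones and G. B. Segal, \emph{Floer's infinite dimensional Morse theory and homotopy theory}, in: The Floer memorial volume, Birkh\"auser, 1995, 297--325.

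\bibitem{con78} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series 38, Amer. Math. Soc., 1978.

\bibitem{et70} K. D. Elworthy and A. J. Tromba, \emph{Differential structures and Fredholm maps on Banach manifolds}, Proc. Sympos. Pure Math. 15, Amer. Math. Soc., 1970, 45--94.

\bibitem{fpr99} P. M. Fitzpatrick, J. Pejsachowicz and L. Recht, \emph{Spectral flow and bifurcation of critical points of strongly-indefinite functionals, Part I}, J. Funct. Anal. 162 (1999), 52--95.

\bibitem{gip99} K. G\c{e}ba, M. Izydorek and A. Pruszko, \emph{The Conley index in Hilbert spaces and its applications}, Studia Math. 134 (1999), 217--233.

\bibitem{gui23} S. Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles}, Ast\'erisque 440 (2023).

\bibitem{irssv} M. Izydorek, T. O. Rot, M. Starostka, M. Styborski and R. C. A. M. Vandervorst, \emph{Homotopy invariance of the Conley index and local Morse homology in Hilbert spaces}, arXiv:1612.05524.

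\bibitem{kui65} N. H. Kuiper, \emph{The homotopy type of the unitary group of Hilbert space}, Topology 3 (1965), 19--30.

\bibitem{man03} C. Manolescu, \emph{Seiberg--Witten--Floer stable homotopy type of three-manifolds with $b_1=0$}, Geom. Topol. 7 (2003), 889--932.

\bibitem{mil65} J. Milnor, \emph{Lectures on the h-cobordism theorem}, Princeton University Press, 1965.

\bibitem{pal63} R. S. Palais, \emph{Morse theory on Hilbert manifolds}, Topology 2 (1963), 299--340.

\bibitem{rt23} T. O. Rot and L. Toussaint, \emph{Non-linear proper Fredholm maps and the stable homotopy groups of spheres}, arXiv:2307.08020.

\bibitem{sma62} S. Smale, \emph{On the structure of manifolds}, Amer. J. Math. 84 (1962), 387--399.

\bibitem{sta18} M. Starostka, \emph{Connected components of the space of proper gradient vector fields}, arXiv:1809.01411.

\bibitem{wal66} C. T. C. Wall, \emph{Classification problems in differential topology IV. Thickenings}, Topology 5 (1966), 73--94.

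\end{thebibliography}

\end{document}
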